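\documentclass[10pt]{article}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.7]{geometry}
\usepackage{mathtools,amssymb,amsthm,amsfonts,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\E}{\mathop{{}\mathbb{E}}\nolimits}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\erre}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cn}[1]{[\![#1]\!]}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\numberwithin{equation}{section}

\title{Optimal exponents for the Fr\'echet differentiability of mild
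  solutions to SPDEs with respect to the initial datum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine the exact range of exponents for which mild solutions
  to jump-diffusions in Hilbert spaces are $n$ times Fr\'echet
  differentiable with respect to the initial datum. The coefficients
  are Lipschitz continuous, their $n$-th derivatives have polynomial
  growth of order $m$, and the jumps have moments of order $r\geq1$.
  For every $p>0$, the solution map from $L^q$ to the space of
  processes with $p$-integrable supremum is $n$ times Fr\'echet
  differentiable if $\min(q,r)\geq(n+m)p$ and $q>np$. A single scalar
  equation shows that these conditions are necessary. The sufficient
  condition previously obtained by Marinelli and Scarpa, for
  $p\geq1$, is $r\geq q>(m+2)(m+3)\cdots(m+n)p$. We also find the
  exact range when the initial datum is less integrable than its
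  increments, and the additive part of the jumps is less integrable
  than the multiplicative part.
\end{abstract}

\section{Introduction}
The purpose of this paper is to find out exactly how much
integrability is needed to differentiate $n$ times, with respect to
the initial datum, the mild solution to
\begin{equation}
  \label{eq:1}
  \left\{
    \begin{aligned}
      &du(t)+Au(t)\,dt=f(t,u(t))\,dt+B(t,u(t))\,dW(t)
      +\int_Z G(t,z,u(t-))\,\bar\mu(dt,dz),\\
      &u(0)=u_0.
    \end{aligned}
  \right.
\end{equation}
The operator $-A$ generates a contraction semigroup on a Hilbert space
$H$, and the noise consists of a cylindrical Wiener process $W$ and a
compensated random measure $\bar\mu$. The coefficients are Lipschitz
continuous and $n$ times Fr\'echet differentiable, with $n$-th
derivatives bounded by a multiple of $(1+\norm{x})^m$. The hypotheses
are listed in Sections~\ref{sec:WP} and~\ref{sec:var}. We denote by
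$\bL^q$ the space of initial data with finite $q$-th moment, and by
$\bS^p$ the space of adapted c\`adl\`ag processes whose supremum has
finite $p$-th moment.

Marinelli and Scarpa \cite[Theorem~6.5]{MS} proved, for $p\geq1$, that
the solution map $u_0\mapsto u$ is $n$ times Fr\'echet differentiable
from $\bL^q$ to $\bS^p$ if
\begin{equation}
  \label{eq:old}
  q>\frac{(m+n)!}{(m+1)!}\,p=(m+2)(m+3)\cdots(m+n)\,p
\end{equation}
and the jumps have moments up to order $q$. We improve this theorem in
the following respects.
(a) If the jumps have moments of order $r$, it suffices that
\begin{equation}
  \label{eq:new}
  q\geq(n+m)p,\qquad r\geq(n+m)p,\qquad q>np,
\end{equation}
and every $p>0$ is allowed (Corollary~\ref{cor:main}). The last
inequality matters only if $m=0$. Thus $n!\,p$ is replaced by $np$ for
coefficients with bounded derivatives. In \cite[Example~6.1]{MS},
where $m=n-1$, four derivatives require $q\geq7p$ rather than $q>210p$.
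The threshold is lowered for every $n\geq3$, and for $n=2$, $m>0$ the
endpoint is gained.
(b) More generally, the initial datum may belong to $\bL^{q_0}$ and
its increments to $\bL^q$, with $q_0\leq q$, and $G(\cdot,0)$ may have
moments of order $r_0$ and the Lipschitz constant of $G$ moments of
order $r$, with $r_0\leq r$. The conditions are then
\begin{equation}
  \label{eq:C}
  \frac{m}{q_0}+\frac nq\leq\frac1p,\qquad
  \frac{m}{r_0}+\frac nr\leq\frac1p,\qquad q>np
\end{equation}
(Theorem~\ref{thm:main}). As in \cite{MS}, the $n$-th derivatives of
the coefficients need not be continuous. If they are, the dependence on
the initial datum is of class $C^n$.
(c) The range \eqref{eq:C} is exact, endpoints included: for each
choice of $n$, $m$, $r_0$, $r$ there is a scalar equation with smooth
coefficients for which \eqref{eq:C} is also necessary
(Theorem~\ref{thm:sharp}).

The proof has three ingredients. The first is an inequality of
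Landau--Kolmogorov type \cite{Kol}: since the first derivatives of the
coefficients are bounded, those of order $j$ grow at most with
exponent $m(j-1)/(n-1)$. As a result, all terms in the chain rule of
order $n$ have the same total degree $n+m$. If the exponent $m$ is
used at every order, H\"older's inequality leads to the threshold
$(n+(n-1)m)p$ just to bound the formal $n$-th derivative
(see~\cite[Remark~6.3]{MS}). The second is to make all estimates
conditionally on $\cF_0$, which separates the integrability of the
noise from that of the initial datum. The third is the fact that the
equation preserves uniform integrability, which gives the endpoints.

Derivatives with respect to the initial datum are the basic tool in
the probabilistic construction of solutions to Kolmogorov equations.
There the initial data are usually deterministic, and only the
condition on the jumps in \eqref{eq:C} remains. It specifies how many
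derivatives are available for a noise with given polynomial tails.

To the best of our knowledge, \eqref{eq:old} has not been improved
before. First and second derivatives for Poisson noise were studied by
Marinelli, Pr\'ev\^ot, and R\"ockner \cite{MPR}. For Wiener noise and
coefficients with bounded derivatives, Andersson, Jentzen, Kurniawan,
and Welti \cite{AJKW} proved Fr\'echet differentiability of any order
with respect to deterministic initial data, and Rosestolato \cite{Ros}
proved G\^ateaux differentiability of any order for path-dependent
equations. We write the chain rule in terms of partitions, as these two
papers do. In finite dimensions, moments of higher derivatives of flows
with jumps are estimated in \cite{BGR,BP}. The induction in
\cite[Theorem~5.1]{BP} reaches the $p$-th moment of the $n$-th
derivative starting from the moment of order $n!\,p$ of the first one.
Deducing differentiability in $L^p$ from convergence in probability and
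moment bounds is a classical method (see~\cite[Chapter~2]{Kry}), and
uniform integrability is used in this way for the first derivative in
\cite[Theorem~5.1]{MS}. Our arguments for the necessity of the
conditions on $q$ and $q_0$ adapt standard ones from the theory of
superposition operators (see~\cite{AZ}).

In \S\ref{sec:prel} we prove the interpolation inequality and the
estimates for convolutions, and in \S\ref{sec:WP} we solve
\eqref{eq:1} for arbitrary initial data. The equations for the
derivatives are studied in \S\ref{sec:var}. Sufficiency and necessity
of \eqref{eq:C} are proved in \S\ref{sec:F} and \S\ref{sec:sharp},
respectively.


\section{Preliminaries}
\label{sec:prel}
\subsection{Notation}
We fix $T>0$, a probability space $(\Omega,\cF,\P)$ with a filtration
$(\cF_t)_{t\in[0,T]}$ satisfying the usual conditions, real separable
Hilbert spaces $H$ and $K$, and a cylindrical Wiener process $W$ on
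$K$. Moreover, $\mu$ is an integer-valued quasi-left-continuous random
measure on $[0,T]\times Z$, where $(Z,\mathscr Z)$ is a non-empty
Blackwell space. Its compensator is $\nu$, and $\bar\mu:=\mu-\nu$. We
choose a version of $\nu$ such that $\nu(\{t\}\times Z)=0$ for all $t$
(see~\cite[Corollary~II.1.19]{JS}). A function on
$\Omega\times[0,T]\times Z$ is called predictable if it is measurable
for the product of the predictable $\sigma$-algebra and $\mathscr Z$.
Hilbert--Schmidt operators and bounded $k$-linear maps are denoted by
$\cL^2$ and $\cL_k$, respectively.

We write $\norm{\cdot}_s$ for the (quasi-)norm of $L^s(\Omega)$, and
$\bL^s:=L^s(\Omega,\cF_0;H)$ for $s\in[0,\infty]$. In particular,
$\bL^0$ consists of all $H$-valued $\cF_0$-measurable random
variables. For a random variable $\Lambda\geq0$, an adapted c\`adl\`ag
$H$-valued process $Y$, and $0<s<\infty$, we set
\[
  Y^*:=\sup_{t\leq T}\norm{Y(t)},\qquad
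  \norm{Y}_{\bS^s}:=\norm{Y^*}_s,\qquad
  \cn{\Lambda}_s:=\bigl(\E[\Lambda^s\,|\,\cF_0]\bigr)^{1/s},\qquad
  \cn{Y}_s:=\cn{Y^*}_s.
\]
The spaces $\bS^s$ and $\bS^s_c$ are defined by the conditions
$\norm{Y}_{\bS^s}<\infty$ and $\cn{Y}_s<\infty$ a.s., respectively.
The conditional norms satisfy H\"older's inequality and increase with
$s$, so that
\begin{equation}
  \label{eq:tower}
  \norm{Y}_{\bS^p}\leq\norm[\big]{\cn{Y}_s}_p\qquad\text{if }p\leq s,
\end{equation}
with equality if $p=s$.

A family of positive random variables is called \emph{$s$-uniformly
  integrable}, or $s$-u.i., if their $s$-th powers are uniformly
integrable. For processes $Y$ this refers to $Y^*$. Besides Vitali's
theorem, we shall use the following elementary facts.
\begin{itemize}
\item[(U1)] If $(\Lambda_i)$ is $s$-u.i., and $\beta_\ell$ are
  uniformly bounded and tend to zero in probability, then
  $\sup_i\norm{\beta_\ell\Lambda_i}_s\to0$.
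\item[(U2)] The sum of two $s$-u.i.\ families is $s$-u.i. By Young's
  inequality, the product of an $s_1$-u.i.\ and an $s_2$-u.i.\ family
  is $s$-u.i., where $1/s=1/s_1+1/s_2$.
\item[(U3)] A family of processes that can be approximated arbitrarily
  well in $\bS^s$, uniformly in the index, by $s$-u.i.\ families is
  $s$-u.i.
\end{itemize}
The constants implicit in the symbol $\lesssim$ are deterministic. They
may depend on $T$, on the exponents, and on the bounds in the
hypotheses, but not on initial data or increments. We use the
conventions $0/0=0$ and $1/\infty=0$.

\subsection{Notions of derivative}
Let $E_1$, $E_2$ be Banach or quasi-Banach spaces. A map
$\phi=D^0\phi:E_1\to E_2$ is $n$ times Fr\'echet differentiable if
there are maps $D^k\phi:E_1\to\cL_k(E_1;E_2)$, $1\leq k\leq n$, such
that, for every $x\in E_1$,
\[
  \norm[\big]{D^{k-1}\phi(x+h)-D^{k-1}\phi(x)-D^k\phi(x)(h,\cdot)}
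  _{\cL_{k-1}(E_1;E_2)}=o(\norm{h})\qquad\text{as }h\to0,
\]
where $\cL_0(E_1;E_2):=E_2$. It is of class $C^n$ if $D^n\phi$ is also
continuous. For Banach spaces this is the usual definition, and the
maps $D^k\phi(x)$ are symmetric.

The next lemma is a weighted form of the Landau--Kolmogorov
inequality, proved by the classical argument.
\begin{lemma}
  \label{lm:LK}
  Let $E$ be a Banach space, $n\geq2$, $m\geq0$, and let $\phi:H\to E$
  be $n$ times Fr\'echet differentiable, with $\norm{D\phi(x)}\leq L$
  and $\norm{D^n\phi(x)}\leq L(1+\norm{x})^m$ for all $x\in H$. Then
  \[
    \norm{D^j\phi(x)}\leq CL\,(1+\norm{x})^{m(j-1)/(n-1)},
    \qquad 1\leq j\leq n,
  \]
  where $C$ depends only on $n$ and $m$.
\end{lemma}
\begin{proof}
  Set $\psi:=D\phi$. Fix $x\in H$ and a unit vector $e$, and let
  $\rho:=(1+\norm{x})^{-m/(n-1)}\leq1$. By Taylor's inequality, for
  $t\in[0,1]$ the polynomial
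  \[
    P(t):=\sum_{i=0}^{n-2}\frac{(t\rho)^i}{i!}D^i\psi(x)(e,\ldots,e)
  \]
  differs from $\psi(x+t\rho e)$ by at most
  $\rho^{n-1}L(2+\norm{x})^m\leq2^mL$. Hence
  $\norm{P(t)}\leq(1+2^m)L$ on $[0,1]$. The coefficients of $P$ are
  fixed linear combinations of its values at $n-1$ distinct points of
  $[0,1]$, so that $\rho^i\norm{D^i\psi(x)(e,\ldots,e)}\leq CL$ for
  $i\leq n-2$. Polarization gives the claim for $j=i+1\leq n-1$. The
  case $j=n$ holds by assumption.
\end{proof}

\subsection{Estimates for deterministic and stochastic convolutions}
Let $S$ be a strongly continuous contraction semigroup on $H$. We
denote by $S*\psi$, $S\diamond\psi$, and $S\diamond_\mu\psi$ the
processes whose values at $t$ are the integrals of $S(t-\cdot)\psi$ up
to time $t$ with respect to Lebesgue measure, $W$, and $\bar\mu$.

For $1\leq r<\infty$, let $\cG^r$ be the set of predictable functions
$g\geq0$ for which the process
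\[
  V(t):=t+\int_{]0,t]\times Z}
  \bigl(g^21_{\{g\leq1\}}+g^r1_{\{g>1\}}\bigr)\,d\nu
\]
satisfies $V(T)\in L^\infty(\Omega)$. In this case $V$ is continuous.
The sets $\cG^r$ decrease as $r$ increases. We fix $g\in\cG^r$ for the
rest of this section.

Let $\cH:=H\times\cL^2(K,H)\times H$, with the maximum norm. An
\emph{integrand} is a map
$\phi=(\phi_1,\phi_2,\phi_3):\Omega\times[0,T]\times Z\to\cH$ such
that $\phi_1$ and $\phi_2$ do not depend on $z$, $\phi_1$ is
measurable and adapted, $\phi_2$ is progressively measurable, and
$\phi_3$ is predictable. It is \emph{dominated} by a finite random
variable $\Lambda$ if, almost surely, $\norm{\phi(t,z)}\leq\Lambda$
for all $(t,z)$. For a dominated integrand we set
\[
  J\phi:=S*\phi_1+S\diamond\phi_2+S\diamond_\mu(g\phi_3).
\]
The last term is well defined because the $\nu$-integrals of
$\norm{g\phi_3}^21_{\{g\leq1\}}$ and $\norm{g\phi_3}1_{\{g>1\}}$ up to
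time $t$ are finite and continuous in $t$, hence locally bounded.

We use the dilation argument of \cite{HS}. By Sz.-Nagy's theorem,
$S(t)=P_H\bar S(t)$ on $H$, where $\bar S$ is a strongly continuous
unitary group on a larger Hilbert space and $P_H$ is the orthogonal
projection onto $H$. Thus $J\phi(t)$ is obtained by applying
$P_H\bar S(t)$ to a sum of ordinary Lebesgue and stochastic integrals,
whose integrands have the same norms as $\phi_1$, $\phi_2$, $g\phi_3$.
It follows that $J\phi$ has an adapted c\`adl\`ag version, that $J$
commutes with multiplication by real $\cF_0$-measurable random
variables, and that $J\phi=J(1_{]0,\tau]}\phi)$ on $[0,\tau]$ for
every stopping time $\tau$.

According to \cite[Theorem~3.2]{MR}, for $\alpha\in[1,2]$, $s>0$, and
predictable Hilbert-space-valued $\psi$, one has
\[
  \norm[\bigg]{\sup_{t\leq T}
    \norm[\Big]{\int_{]0,t]\times Z}\psi\,d\bar\mu}}_s
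  \lesssim\norm[\Big]{\norm{\psi}_{L^\alpha(\nu)}
    +\norm{\psi}_{L^{s\vee\alpha}(\nu)}}_s.
\]
We apply this with $\alpha=2$ on $\{g\leq1\}$ and with $\alpha=1$ on
$\{g>1\}$. Together with the Burkholder--Davis--Gundy inequality for
the Wiener integral, it yields
\begin{equation}
  \label{eq:max}
  \norm{J\phi}_{\bS^s}\lesssim\norm{N_s(\phi)}_s\qquad\forall s>0,
\end{equation}
where
\begin{align*}
  N_s(\phi)&:=\norm{\phi_1}_{L^1(0,T)}+\norm{\phi_2}_{L^2(0,T)}\\
  &\quad+\sum_{a\in\{2,s\vee2\}}\norm{1_{\{g\leq1\}}g\phi_3}_{L^a(\nu)}
  +\sum_{a\in\{1,s\vee1\}}\norm{1_{\{g>1\}}g\phi_3}_{L^a(\nu)}.
\end{align*}
If $s\leq r$, $\phi$ is dominated by $\Lambda$, and $\tau\leq\tau'$
are stopping times, then the definition of $V$ gives
\begin{equation}
  \label{eq:N}
  N_s(1_{]\tau,\tau']}\phi)\leq
  6\Lambda\,\kappa\bigl(V(\tau')-V(\tau)\bigr),
  \qquad\kappa(x):=x\vee x^{1/(r\vee2)}.
\end{equation}
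In particular, $N_s(\phi)\lesssim\Lambda$.

\begin{lemma}
  \label{lm:J}
  Let $0<s\leq r$, and let $(\phi_\ell)$ be a family of integrands,
  with $\phi_\ell$ dominated by $\Lambda_\ell$.
  \begin{itemize}
  \item[\emph{(i)}] One has
    $\cn{J\phi_\ell}_s\lesssim\cn{\Lambda_\ell}_s$.
  \item[\emph{(ii)}] If $(\Lambda_\ell)$ is $s$-u.i., so is
    $(J\phi_\ell)$.
  \item[\emph{(iii)}] If $(\Lambda_\ell)$ is an $s$-u.i.\ sequence
    and, almost surely, $\phi_\ell(t,z)/\Lambda_\ell\to0$ for all
    $(t,z)$, then $J\phi_\ell\to0$ in $\bS^s$.
  \end{itemize}
\end{lemma}
\begin{proof}
  (i) Apply \eqref{eq:max} and \eqref{eq:N} to $1_E\phi_\ell$, with
  $E\in\cF_0$ arbitrary.

  (ii) For $M\geq1$ and an integrand $\phi$, define the integrand
  \[
    \phi^M:=\bigl(\phi_11_{\{\norm{\phi_1}\leq M\}},\,
    \phi_21_{\{\norm{\phi_2}\leq M\}},\,
    \phi_31_{\{\norm{\phi_3}\vee g\leq M\}}\bigr).
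  \]
  Since $\nu(\{g>1\})\leq V(T)$, the random variables
  $N_{2s}(\phi_\ell^M)$ are bounded by a constant depending on $M$ but
  not on $\ell$. By \eqref{eq:max}, the family $(J\phi_\ell^M)_\ell$
  is bounded in $\bS^{2s}$, hence $s$-u.i. Moreover,
  \[
    N_s(\phi_\ell-\phi_\ell^M)\lesssim
    \Lambda_\ell1_{\{\Lambda_\ell>M\}}+\Lambda_\ell\beta_M,\qquad
    \beta_M:=\sum_{a\in\{1,s\vee1\}}\norm{g1_{\{g>M\}}}_{L^a(\nu)}.
  \]
  As $s\vee1\leq r$, the $\beta_M$ are uniformly bounded and tend to
  zero almost surely as $M\to\infty$. By (U1) and \eqref{eq:max},
  $\sup_\ell\norm{J\phi_\ell-J\phi_\ell^M}_{\bS^s}\to0$, and (U3)
  applies.

  (iii) One has $N_s(\phi_\ell)=\Lambda_\ell N_s(\phi_\ell/\Lambda_\ell)$
  pathwise. The second factor is bounded by a constant, and tends to
  zero almost surely by dominated convergence. The claim follows from
  (U1) and \eqref{eq:max}.
\end{proof}


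\section{Well-posedness}
\label{sec:WP}
From now on we fix $1\leq r_0\leq r<\infty$ and $L\geq1$, and make the
following assumptions. All inequalities are meant to hold for every
$(\omega,t,z)$, which we omit from the notation, and all $x,y\in H$.
\begin{itemize}
\item[(A1)] $-A$ generates a strongly continuous contraction semigroup
  $S$ on $H$.
\item[(A2)] For each $x\in H$, the $H$-valued process $f(x)$ is
  measurable and adapted, and the $\cL^2(K,H)$-valued process $B(x)$
  is progressively measurable. Moreover,
  \[
    \norm{f(0)}\vee\norm{B(0)}\leq L,\qquad
    \norm{f(x)-f(y)}\vee\norm{B(x)-B(y)}\leq L\norm{x-y}.
  \]
\item[(A3)] For each $x\in H$, the $H$-valued function $G(x)$ is
  predictable, and there are $g_0\in\cG^{r_0}$ and $g\in\cG^r$ such
  that
  \[
    \norm{G(0)}\leq g_0,\qquad\norm{G(x)-G(y)}\leq g\norm{x-y}.
  \]
\end{itemize}

\begin{rmk}
  \label{rmk:comp}
  Hypotheses (A4) and (A5${}_s$) of \cite{MS}, for a single $s>1$,
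  imply our (A3) with $r_0=r=s$ and $g_0=g$. Indeed, for $s\geq2$ they
  bound both $\norm{G(0)}$ and the Lipschitz constant of $G$ by a
  function $g$ such that $\int(g^2+g^s)\,d\nu$ is bounded. For $1<s<2$
  the bound is $g=g_1+g_2$ with $\int(g_1^s+g_2^2)\,d\nu$ bounded, and
  $g^2\wedge g^s\leq4(g_1^s+g_2^2)$. For $s\leq1$ they imply (A3) with
  $r_0=r=2$.
\end{rmk}

We call \emph{coefficient} a map
$\Phi:\Omega\times[0,T]\times Z\times H\to\cH$ such that
$\Phi(\cdot,x)$ is an integrand for every $x$, $\Phi(\cdot,0)=0$, and
$\Phi$ is $L$-Lipschitz in $x$. \emph{Whenever a c\`adl\`ag process
  appears in an integrand, it is evaluated at $t-$}, with $0-:=0$.
Thus, if $y$ is adapted and c\`adl\`ag, $\Phi(y)$ is an integrand
dominated by $Ly^*$. The operator $J$ is always the one associated
with the function $g$ of (A3).

\begin{lemma}
  \label{lm:fix}
  Let $0<s\leq r$, let $\Phi$ be a coefficient, and $v\in\bS^s_c$. The
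  equation
  \begin{equation}
    \label{eq:fix}
    y=v+J\Phi(y)
  \end{equation}
  has a unique solution $y\in\bS^s_c$, and
  $\cn{y}_s\lesssim\cn{v}_s$, with a constant independent of $\Phi$.
  If $v$ ranges over an $s$-u.i.\ family and $\Phi$ over all
  coefficients, the solutions form an $s$-u.i.\ family.
\end{lemma}
\begin{proof}
  Assume first that $v\in\bS^s$, so that $\Gamma y:=v+J\Phi(y)$ maps
  $\bS^s$ to itself. For $\eta>0$, let
  $\tau_i:=\inf\{t:V(t)\geq i\eta\}\wedge T$. Then
  $V(\tau_i)-V(\tau_{i-1})\leq\eta$, and $\tau_N=T$ for a
  deterministic integer $N$. Set $d_0:=0$ and
  \[
    d_i(y,y'):=\norm[\Big]{\sup_{t\leq\tau_i}\norm{y(t)-y'(t)}}_s^{s\wedge1},
    \qquad1\leq i\leq N.
  \]
  We split $]0,\tau_i]$ into $]0,\tau_{i-1}]$ and
  $]\tau_{i-1},\tau_i]$, and use \eqref{eq:max} and \eqref{eq:N}. For
  $\eta$ small enough this gives
  \[
    d_i(\Gamma y,\Gamma y')\leq C\,d_{i-1}(y,y')+\tfrac14d_i(y,y'),
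  \]
  where $\eta$ and $C\geq1$ do not depend on $v$ and $\Phi$. Hence
  $\Gamma$ is a contraction with constant $1/2$ for the complete
  metric $\sum_{i=1}^N(4C)^{-i}d_i$, which is equivalent to $d_N$. It
  has a unique fixed point $y\in\bS^s$ and, since $\Gamma0=v$,
  \begin{equation}
    \label{eq:picard}
    \norm{y-\Gamma^j0}_{\bS^s}\lesssim2^{-j}\norm{v}_{\bS^s},
    \qquad j\geq0.
  \end{equation}
  Suppose that $v$ ranges over an $s$-u.i.\ family. By
  Lemma~\ref{lm:J}(ii) and induction, for each $j$ the processes
  $\Gamma^j0$ form an $s$-u.i.\ family. So do the solutions, by
  \eqref{eq:picard} and (U3).

  Now let $v\in\bS^s_c$. If $y$ solves \eqref{eq:fix} and $E\in\cF_0$,
  then $1_Ey$ solves the same equation with $1_Ev$ in place of $v$.
  Uniqueness follows by choosing sets $E$ on which two given solutions
  have bounded conditional norms. Existence follows by pasting
  together the solutions corresponding to the sets
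  $\{j-1\leq\cn{v}_s<j\}$, $j\geq1$. Finally, \eqref{eq:picard} with
  $j=0$ gives $\norm{1_Ey}_{\bS^s}\lesssim\norm{1_Ev}_{\bS^s}$ for all
  $E\in\cF_0$, which is the conditional estimate.
\end{proof}

By uniqueness, the solution does not depend on the admissible choice
of $s$. It is also \emph{local}: if two pairs $(v,\Phi)$ agree on
$E\in\cF_0$, so do the solutions, because $1_Ey$ solves the equation
with data $(1_Ev,1_E\Phi)$.

A mild solution to \eqref{eq:1} with initial datum $\xi\in\bL^0$ is an
adapted c\`adl\`ag process $u$ such that
$u=S(\cdot)\xi+S*f(u)+S\diamond B(u)+S\diamond_\mu G(u_-)$. Setting
\begin{align*}
  F(x)&:=\Bigl(f(x)-f(0),\,B(x)-B(0),\,\frac{G(x)-G(0)}{g}\Bigr),\\
  \zeta&:=S*f(0)+S\diamond B(0)+S\diamond_\mu G(0),
\end{align*}
this identity reads
\begin{equation}
  \label{eq:u}
  u=S(\cdot)\xi+\zeta+JF(u).
\end{equation}
The map $F$ is a coefficient. Moreover, $\cn{\zeta}_{r_0}\lesssim1$,
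by Lemma~\ref{lm:J}(i) with $(g_0,r_0)$ in place of $(g,r)$.

\begin{prop}
  \label{prop:WP}
  For every $\xi\in\bL^0$, equation \eqref{eq:1} has a unique mild
  solution $u[\xi]\in\bS^{r_0}_c$ with initial datum $\xi$. For all
  $\xi,h\in\bL^0$,
  \[
    \cn{u[\xi]}_{r_0}\lesssim1+\norm{\xi},\qquad
    \cn{u[\xi+h]-u[\xi]}_r\lesssim\norm{h}.
  \]
  If $\xi$ ranges over a bounded subset of $\bL^\infty$, the solutions
  are $r_0$-u.i.
\end{prop}
\begin{proof}
  Everything except the second estimate follows from
  Lemma~\ref{lm:fix} applied to \eqref{eq:u}. The difference
  $u[\xi+h]-u[\xi]$ solves \eqref{eq:fix} with $v=S(\cdot)h$ and
  $\Phi(x)=F(u[\xi]+x)-F(u[\xi])$. By uniqueness in $\bS^{r_0}_c$, it
  coincides with the solution given by the lemma for $s=r$.
\end{proof}

If $p\leq r_0$ and $\xi\in\bL^p$, then $u[\xi]\in\bS^p$ by
\eqref{eq:tower}, and it is the only solution in $\bS^p$ by
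Lemma~\ref{lm:fix}. In the setting of \cite{MS} it is therefore the
solution considered there.


\section{Conditional differentiability of the solution map}
\label{sec:var}
We fix an integer $n\geq1$ and a real number $m\geq0$, with $m=0$ if
$n=1$. The following hypothesis is in force for the rest of the paper.
\begin{itemize}
\item[(F)] For every $(\omega,t,z)$, the maps $f$, $B$, $G$ are $n$
  times Fr\'echet differentiable in $x$, and
  \[
    \norm{D^nf(x)}\vee\norm{D^nB(x)}\leq L(1+\norm{x})^m,\qquad
    \norm{D^nG(x)}\leq Lg\,(1+\norm{x})^m.
  \]
\end{itemize}
It follows from hypothesis (F${}^n$) of \cite{MS}, with $g$ as in
Remark~\ref{rmk:comp}. Let $\theta:=m/(n-1)$, with $\theta:=0$ if
$n=1$. By Lemma~\ref{lm:LK},
\begin{equation}
  \label{eq:DF}
  \norm{D^jF(x)}\lesssim(1+\norm{x})^{(j-1)\theta},\qquad1\leq j\leq n.
\end{equation}
Define exponents $r=p_1>p_2>\cdots>p_n$ by
\[
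  \frac1{p_k}:=\frac{(k-1)\theta}{r_0}+\frac kr,
  \qquad\text{so that}\qquad\frac1{p_n}=\frac m{r_0}+\frac nr.
\]
If $k_1,\ldots,k_j\geq1$ and $k_1+\cdots+k_j=k\leq n$, then
\begin{equation}
  \label{eq:add}
  \frac{(j-1)\theta}{r_0}+\sum_{i=1}^j\frac1{p_{k_i}}=\frac1{p_k},
  \qquad
  (j-1)\theta+\sum_{i=1}^j(k_i-1)\theta=(k-1)\theta.
\end{equation}
Because of these two identities, no integrability is lost in the
inductions below.

For a finite set $I$, let $\Pi(I)$ be the set of its partitions into
non-empty blocks, and $\Pi^*(I)$ the set of those with at least two
blocks. The empty set has one partition, with no blocks. Let $\xi$ and
$h_i$, $i\in I$, belong to $\bL^0$, with $1\leq\abs{I}\leq n$, and let
$u=u[\xi]$. Formal differentiation of \eqref{eq:u} in the directions
$h_i$ leads to the recursive system
\begin{equation}
  \label{eq:y}
  y_I=S(\cdot)h_I+J\Bigl(DF(u)y_I
  +\sum_{\pi\in\Pi^*(I)}D^{\abs{\pi}}F(u)\,y_\pi\Bigr).
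\end{equation}
Here $y_\pi:=(y_P)_{P\in\pi}$, while $h_I:=h_i$ if $I=\{i\}$ and
$h_I:=0$ if $\abs{I}\geq2$. The order of the blocks is irrelevant by
symmetry. Expressions such as $D^jF(u)y_\pi$ have the measurability
required of integrands, being iterated pointwise limits of difference
quotients of $F$.

\begin{prop}
  \label{prop:y}
  Let $k=\abs{I}\in\{1,\ldots,n\}$. Equation \eqref{eq:y} has a unique
  solution $y_I\in\bS^{p_k}_c$, denoted by
  $u^{(k)}[\xi]\bigl((h_i)_{i\in I}\bigr)$, and
  \begin{equation}
    \label{eq:ybd}
    \cn{y_I}_{p_k}\lesssim(1+\norm{\xi})^{(k-1)\theta}
    \prod_{i\in I}\norm{h_i}.
  \end{equation}
  The map $u^{(k)}[\xi]$ depends locally on $\xi$, is symmetric, and
  is $k$-linear over the real $\cF_0$-measurable random variables. If
  $\xi$ and the $h_i$ range over a bounded subset of $\bL^\infty$, the
  processes $y_I$ are $p_k$-u.i.
\end{prop}
\begin{proof}
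  Equation \eqref{eq:y} has the form \eqref{eq:fix}, with coefficient
  $x\mapsto DF(u)x$. For $k=1$ one has $v=S(\cdot)h_I$, and
  Lemma~\ref{lm:fix} applies with $s=r$. Let $k\geq2$, and assume the
  result for smaller sets. If $\pi\in\Pi^*(I)$ has $j$ blocks, then,
  by \eqref{eq:DF}, $D^jF(u)y_\pi$ is dominated by a multiple of
  \[
    \Lambda:=(1+u^*)^{(j-1)\theta}\prod_{P\in\pi}y_P^*.
  \]
  By H\"older's inequality, \eqref{eq:add}, Proposition~\ref{prop:WP},
  and the inductive hypothesis, $\cn{\Lambda}_{p_k}$ is bounded by a
  multiple of the right-hand side of \eqref{eq:ybd}. For uniformly
  bounded data, $\Lambda$ is $p_k$-u.i.\ by (U2). Lemmata~\ref{lm:J}
  and~\ref{lm:fix} now give existence, uniqueness, \eqref{eq:ybd}, and
  uniform integrability. Locality, symmetry, and multilinearity follow
  from uniqueness, again by induction.
\end{proof}

We now compare these processes with difference quotients. Fix
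$\xi\in\bL^0$. Let $\eps$ be a strictly positive $\cF_0$-measurable
\emph{random variable}, and let $h_0,\ldots,h_n$ belong to the unit
ball of $\bL^\infty$. We write $u$, $y_I$ for the processes with
initial datum $\xi$, and $\tilde u$, $\tilde y_I$ for those with
initial datum $\xi+\eps h_0$. We also set $y_\emptyset:=u$,
$\tilde y_\emptyset:=\tilde u$, and $u^{(0)}[\xi]:=u[\xi]$. For
$I\subset\{1,\ldots,n\}$ with $\abs{I}\leq n-1$, let
\[
  I^+:=I\cup\{0\},\qquad
  \delta_I:=\frac{\tilde y_I-y_I}{\eps},\qquad
  R_I:=\delta_I-y_{I^+}.
\]
Limits are taken along an arbitrary sequence of choices of
$(\eps,h_0,\ldots,h_n)$ such that $\eps\to0$ in probability. The
directions $h_i$ need not converge, and the index of the sequence is
omitted.

\begin{prop}
  \label{prop:R}
  Let $k:=\abs{I}+1\leq n$.
  \begin{itemize}
  \item[\emph{(i)}] One has
    $\cn{R_I}_{p_k}\lesssim(1+\norm{\xi}+\eps)^{(k-1)\theta}$.
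  \item[\emph{(ii)}] One has $\cn{R_I}_{p_k}\to0$ in probability.
  \item[\emph{(iii)}] If $D^nf$, $D^nB$, $D^nG$ are continuous in $x$,
    then
    $\cn{\tilde y_{\{1,\ldots,n\}}-y_{\{1,\ldots,n\}}}_{p_n}\to0$ in
    probability.
  \end{itemize}
\end{prop}
\begin{proof}
  \emph{Step 1: the equation for $R_I$.} Let $w:=1+u^*+\tilde u^*$
  and, for $0\leq j\leq n-1$,
  \[
    Q_j:=\frac{D^jF(\tilde u)-D^jF(u)}{\eps}
    -D^{j+1}F(u)(\delta_\emptyset,\cdot).
  \]
  The mean value inequality and \eqref{eq:DF} give
  $\norm{Q_j}\leq Cw^{j\theta}\delta_\emptyset^*$. Hence, for
  $\pi=\{P_1,\ldots,P_j\}\in\Pi(I)$, the integrand $Q_j\tilde y_\pi$
  is dominated by
  \[
    \Lambda_\pi:=Cw^{j\theta}\,\delta_\emptyset^*
    \prod_{P\in\pi}\tilde y_P^*.
  \]
  Moreover, by telescoping,
  \begin{align*}
    \frac{D^jF(\tilde u)\tilde y_\pi-D^jF(u)y_\pi}{\eps}
    &=Q_j\tilde y_\pi+D^{j+1}F(u)(\delta_\emptyset,\tilde y_\pi)\\
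    &\quad+\sum_{i=1}^jD^jF(u)\bigl(\tilde y_{P_1},\ldots,
      \tilde y_{P_{i-1}},\delta_{P_i},y_{P_{i+1}},\ldots,y_{P_j}\bigr).
  \end{align*}
  Every partition $\varpi$ of $I^+$ arises in exactly one way from a
  partition $\pi$ of $I$, either by adding the block $\{0\}$ or by
  inserting $0$ in a block $P_i$. These $j+1$ possibilities correspond
  to the $j+1$ terms that follow $Q_j\tilde y_\pi$. The term
  corresponding to $\varpi$ has the form
  $D^{\abs{\varpi}}F(u)v_\varpi$, with
  $v_\varpi=(v^\varpi_P)_{P\in\varpi}$ and
  \begin{equation}
    \label{eq:v}
    v^\varpi_P=\delta_{P\setminus\{0\}}=y_P+R_{P\setminus\{0\}}
    \quad\text{if }0\in P,\qquad
    v^\varpi_P\in\{y_P,\tilde y_P\}\quad\text{if }0\notin P.
  \end{equation}
  The partition of $I^+$ with one block contributes $DF(u)\delta_I$.
  Summing over $\pi$ and subtracting the equation for $y_{I^+}$, we
  obtain
  \begin{equation}
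    \label{eq:R}
    R_I=J\Bigl(DF(u)R_I+\sum_{\pi\in\Pi(I)}Q_{\abs{\pi}}\tilde y_\pi
    +\sum_{\varpi\in\Pi^*(I^+)}\Delta_\varpi\Bigr),
  \end{equation}
  where
  $\Delta_\varpi:=D^{\abs{\varpi}}F(u)v_\varpi-D^{\abs{\varpi}}F(u)y_\varpi$.
  This includes the case $I=\emptyset$, in which the first sum is
  $Q_0$ and the second is empty. By multilinearity, $\Delta_\varpi$ is
  dominated by
  \[
    \Lambda'_\varpi:=Cw^{(\abs{\varpi}-1)\theta}\sum_{P\in\varpi}
    (v^\varpi_P-y_P)^*\prod_{P'\in\varpi\setminus\{P\}}
    \bigl((v^\varpi_{P'})^*+y_{P'}^*\bigr).
  \]
  Propositions~\ref{prop:WP} and~\ref{prop:y} show that
  $R_I\in\bS^{p_k}_c$, so Lemma~\ref{lm:fix} can be applied to
  \eqref{eq:R}:
  \begin{equation}
    \label{eq:Rbd}
    \cn{R_I}_{p_k}\lesssim
    \sum_{\pi\in\Pi(I)}\cn{J(Q_{\abs{\pi}}\tilde y_\pi)}_{p_k}
    +\sum_{\varpi\in\Pi^*(I^+)}\cn{J\Delta_\varpi}_{p_k}.
  \end{equation}

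  \emph{Step 2: proof of (i).} Let $\lambda:=1+\norm{\xi}+\eps$. By
  Proposition~\ref{prop:WP}, $\cn{w}_{r_0}\lesssim\lambda$ and
  $\cn{\delta_\emptyset}_{p_1}\lesssim1$. We argue by induction on
  $k$. Every block $P$ that occurs in $\Lambda_\pi$ or
  $\Lambda'_\varpi$ has fewer than $k$ elements. By \eqref{eq:ybd},
  \eqref{eq:v}, and the inductive hypothesis, the corresponding
  processes $y_P$, $\tilde y_P$, $v^\varpi_P$ have conditional norm of
  order $p_{\abs{P}}$ at most $C\lambda^{(\abs{P}-1)\theta}$. We apply
  H\"older's inequality and \eqref{eq:add}, counting
  $\delta_\emptyset$ in $\Lambda_\pi$ as an additional block of size
  one, and get
  \[
    \cn{\Lambda_\pi}_{p_k}+\cn{\Lambda'_\varpi}_{p_k}
    \lesssim\lambda^{(k-1)\theta}.
  \]
  Lemma~\ref{lm:J}(i) and \eqref{eq:Rbd} yield (i). For $k=1$ no
  inductive hypothesis is used.

  \emph{Step 3: proof of (ii).} By locality, replacing $\xi$ by
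  $\xi1_{\{\norm{\xi}\leq M\}}$ and $\eps$ by $\eps\wedge1$ changes
  the conditional norms in (ii) and (iii) only on the set
  $\{\norm{\xi}>M\}\cup\{\eps>1\}$. Its probability is eventually as
  small as we wish if $M$ is large. We may therefore assume that $\xi$
  is bounded and $\eps\leq1$, and it is enough to prove that
  $R_I\to0$ in $\bS^{p_k}$. Since
  $\norm{\tilde u-u}_{\bS^r}\lesssim\norm{\eps}_r\to0$, by the usual
  subsequence argument we may also assume that $(\tilde u-u)^*\to0$
  almost surely.

  All data are now uniformly bounded. Thus $w$ is $r_0$-u.i., and
  $y_P$, $\tilde y_P$ are $p_{\abs{P}}$-u.i. The process
  $\delta_\emptyset$ is $r$-u.i., because it solves \eqref{eq:fix}
  with $v=S(\cdot)h_0$ and $\Phi(x)=(F(u+\eps x)-F(u))/\eps$. By (U2)
  and \eqref{eq:add}, $\Lambda_\pi$ is $p_k$-u.i. For almost every
  $\omega$ and all $(t,z)$, the Fr\'echet differentiability of $D^jF$
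  at the point $u(t-)$, which does not vary along the sequence, gives
  \[
    \norm{Q_j(t,z)}=o(1)\,\norm{\delta_\emptyset(t-)}.
  \]
  Hence $Q_{\abs{\pi}}\tilde y_\pi/\Lambda_\pi\to0$ pointwise, and
  Lemma~\ref{lm:J}(iii) shows that
  $J(Q_{\abs{\pi}}\tilde y_\pi)\to0$ in $\bS^{p_k}$. In view of
  \eqref{eq:Rbd}, this settles the case $k=1$.

  Next, for $P\subset\{1,\ldots,n\}$ with $1\leq\abs{P}\leq n-1$, we
  claim that
  \begin{equation}
    \label{eq:cont}
    \tilde y_P-y_P\longrightarrow0\qquad\text{in }\bS^{p_{\abs{P}}}.
  \end{equation}
  Indeed, $\delta_P$ is bounded in $\bS^{p_{\abs{P}+1}}$ by (i) and
  \eqref{eq:ybd}, so $(\tilde y_P-y_P)^*=\eps\delta_P^*$ tends to zero
  in probability. It is also $p_{\abs{P}}$-u.i., and Vitali's theorem
  applies.

  Let $k\geq2$, and assume the convergence of the remainders for
  smaller sets. By \eqref{eq:v} and \eqref{eq:cont},
  $v^\varpi_P-y_P\to0$ in $\bS^{p_{\abs{P}}}$ for every block $P$ of
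  every $\varpi\in\Pi^*(I^+)$. H\"older's inequality and
  \eqref{eq:add} give $\norm{\Lambda'_\varpi}_{p_k}\to0$, hence
  $J\Delta_\varpi\to0$ in $\bS^{p_k}$. By \eqref{eq:Rbd}, $R_I\to0$ in
  $\bS^{p_k}$.

  \emph{Step 4: proof of (iii).} We make the reductions of Step~3,
  and now let $I=\{1,\ldots,n\}$. The process $\tilde y_I-y_I$ solves
  \eqref{eq:fix} with coefficient $x\mapsto DF(u)x$ and
  \[
    v=\sum_{\pi\in\Pi(I)}
    J\Bigl(\bigl(D^{\abs{\pi}}F(\tilde u)-D^{\abs{\pi}}F(u)\bigr)
    \tilde y_\pi\Bigr)
    +\sum_{\pi\in\Pi^*(I)}
    J\Bigl(D^{\abs{\pi}}F(u)\tilde y_\pi-D^{\abs{\pi}}F(u)y_\pi\Bigr).
  \]
  The second sum tends to zero in $\bS^{p_n}$ by \eqref{eq:cont} and
  H\"older's inequality, exactly as $J\Delta_\varpi$ did. Each
  integrand in the first sum is dominated by the $p_n$-u.i.\ sequence
  $Cw^{(\abs{\pi}-1)\theta}\prod_{P\in\pi}\tilde y_P^*$. The ratio of
  the two tends to zero pointwise, by continuity of $D^{\abs{\pi}}F$.
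  Lemmata~\ref{lm:J}(iii) and~\ref{lm:fix} complete the proof.
\end{proof}


\section{Fr\'echet differentiability of the solution map}
\label{sec:F}
No moments of the initial datum have been used so far. They enter only
when the conditional estimates are integrated, which gives the main
result.

\begin{thm}
  \label{thm:main}
  Assume \emph{(A1)--(A3)} and \emph{(F)}. Let $0<p<\infty$ and
  $0<q_0\leq q\leq\infty$ satisfy
  \[
    \frac{m}{q_0}+\frac nq\leq\frac1p,\qquad
    \frac{m}{r_0}+\frac nr\leq\frac1p,\qquad q>np.
  \]
  Then, for every $u_0\in\bL^{q_0}$, the map
  \begin{equation}
    \label{eq:U}
    U:h\longmapsto u[u_0+h]-u[u_0]
  \end{equation}
  is $n$ times Fr\'echet differentiable from $\bL^q$ to $\bS^p$. For
  $1\leq k\leq n$ one has $D^kU(h)=u^{(k)}[u_0+h]$ and
  \[
    \norm{D^kU(h)}_{\cL_k(\bL^q;\bS^p)}\lesssim
    \bigl(1+\norm{u_0+h}_{\bL^{q_0}}\bigr)^{(k-1)\theta}.
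  \]
  If $D^nf$, $D^nB$, $D^nG$ are continuous in $x$, then $U$ is of
  class $C^n$.
\end{thm}
\begin{proof}
  Define $\sigma$ by $1/\sigma:=1/p-n/q$. The three conditions say
  that
  \[
    m\sigma\leq q_0,\qquad p\leq p_n,\qquad0<\sigma<\infty.
  \]
  Since $p\leq r$ and $p\leq q$, Proposition~\ref{prop:WP} and
  \eqref{eq:tower} show that $U$ maps $\bL^q$ to $\bS^p$. Fix
  $h\in\bL^q$ and $1\leq k\leq n$, and set $\xi:=u_0+h\in\bL^{q_0}$.
  One has $p\leq p_k$ and $1/\sigma+k/q\leq1/p$. Therefore
  \eqref{eq:tower}, \eqref{eq:ybd}, and H\"older's inequality give
  \[
    \norm[\big]{u^{(k)}[\xi](e_1,\ldots,e_k)}_{\bS^p}\lesssim
    \norm[\big]{(1+\norm{\xi})^{(k-1)\theta}}_\sigma
    \prod_{i=1}^k\norm{e_i}_{\bL^q}.
  \]
  As $(k-1)\theta\sigma\leq m\sigma\leq q_0$, the map $u^{(k)}[\xi]$
  belongs to $\cL_k(\bL^q;\bS^p)$ and satisfies the stated bound.

  Consider any sequence of non-zero increments $\eta\to0$ in $\bL^q$,
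  and any sequences $e_1,\ldots,e_n$ in the unit ball of $\bL^q$,
  again omitting the index. To prove differentiability we have to
  show that
  \[
    Y:=\bigl(u^{(k-1)}[\xi+\eta]-u^{(k-1)}[\xi]\bigr)(e_1,\ldots,e_{k-1})
    -u^{(k)}[\xi](\eta,e_1,\ldots,e_{k-1})
  \]
  satisfies $\norm{Y}_{\bS^p}=o(\norm{\eta}_{\bL^q})$. Define the
  random variables
  \[
    \eps:=\norm{\eta}+\norm{\eta}_{\bL^q},\qquad h_0:=\frac\eta\eps,
    \qquad h_i:=\frac{e_i}{1+\norm{e_i}}\quad(1\leq i\leq n).
  \]
  Then $\eps>0$, $\norm{\eps}_q\lesssim\norm{\eta}_{\bL^q}\to0$, and
  $\norm{h_i}\leq1$ for all $i$. With $I=\{1,\ldots,k-1\}$,
  multilinearity over $\cF_0$-measurable scalars gives
  $Y=\eps\prod_{i\in I}(1+\norm{e_i})\,R_I$. Hence, by
  \eqref{eq:tower} and H\"older's inequality,
  \[
    \norm{Y}_{\bS^p}\lesssim\norm{\eta}_{\bL^q}\,
    \norm[\big]{\cn{R_I}_{p_k}}_\sigma.
  \]
  By Proposition~\ref{prop:R}, $\cn{R_I}_{p_k}$ tends to zero in
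  probability and is bounded by $C(1+\norm{\xi}+\eps)^m$. This last
  sequence is $\sigma$-u.i. Indeed, it is constant if $m=0$, and
  otherwise $1+\norm{\xi}+\eps$ converges in $L^{m\sigma}(\Omega)$,
  because $m\sigma\leq q_0\leq q$. Since $\sigma<\infty$, Vitali's
  theorem yields $\norm{\cn{R_I}_{p_k}}_\sigma\to0$, as required.

  Finally, with $I=\{1,\ldots,n\}$, the same argument gives
  \[
    \norm[\big]{\bigl(u^{(n)}[\xi+\eta]-u^{(n)}[\xi]\bigr)
      (e_1,\ldots,e_n)}_{\bS^p}
    \lesssim\norm[\big]{\cn{\tilde y_I-y_I}_{p_n}}_\sigma,
  \]
  where $\cn{\tilde y_I-y_I}_{p_n}\lesssim(1+\norm{\xi}+\eps)^m$ by
  \eqref{eq:ybd}. If the $n$-th derivatives of the coefficients are
  continuous, the right-hand side tends to zero by
  Proposition~\ref{prop:R}(iii) and Vitali's theorem. Thus $D^nU$ is
  continuous.
\end{proof}

\begin{coroll}
  \label{cor:main}
  Assume \emph{(A1)--(A3)} with $r_0=r$, and \emph{(F)}. If $p>0$,
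  $q\wedge r\geq(n+m)p$, and $q>np$, then the solution map
  $\xi\mapsto u[\xi]$ is $n$ times Fr\'echet differentiable from
  $\bL^q$ to $\bS^p$, with derivatives $u^{(k)}[\xi]$.
\end{coroll}
\begin{proof}
  Take $q_0=q$ and $u_0=0$ in Theorem~\ref{thm:main}, and note that
  $u[0]\in\bS^r\subset\bS^p$.
\end{proof}

Since \eqref{eq:old} implies $q>(n+m)p$, Remark~\ref{rmk:comp} shows
that the corollary contains \cite[Theorem~6.5]{MS}.

\begin{example}
  Let $\mu$ be a Poisson measure on $[0,T]\times\erre$ with intensity
  $\abs{z}^{-1-\alpha}\,dt\,dz$, where $1<\alpha<2$. Let
  $G(z,x)=z\Sigma(x)$, with $\Sigma:H\to H$ satisfying the same
  assumptions as $f$. Constant multiples of $\abs{z}$ belong to
  $\cG^s$ for all $s\in[1,\alpha[$. Taking $q_0=q=\infty$, we see that
  the solution is $n$ times Fr\'echet differentiable in $\bS^p$ with
  respect to bounded, and in particular deterministic, initial data
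  whenever $(n+m)p<\alpha$. For $n\geq2$ this forces $p<1$. If
  $\Sigma$ is constant, one can take $g=0$ and $r$ arbitrarily large,
  and the map \eqref{eq:U} is $n$ times differentiable as soon as
  $mp<\alpha$.
\end{example}


\section{Optimality of the exponents}
\label{sec:sharp}
We first note that, whatever the exponents, the derivatives can only
be the solutions to \eqref{eq:y}.

\begin{lemma}
  \label{lm:id}
  Let $u_0\in\bL^0$, $0<p<\infty$, and $0<q\leq\infty$. If the map $U$
  in \eqref{eq:U} is $n$ times Fr\'echet differentiable from $\bL^q$
  to $\bS^p$, then $D^kU(h)$ and $u^{(k)}[u_0+h]$ agree on
  $(\bL^\infty)^k$, for all $h\in\bL^q$ and $1\leq k\leq n$.
\end{lemma}
\begin{proof}
  It suffices to consider directions in the unit ball of $\bL^\infty$.
  By induction on $k$, both sides are limits of the same difference
  quotients, with deterministic $\eps\to0$, uniformly on $[0,T]$ in
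  probability. For $D^kU$ this holds by assumption, and for $u^{(k)}$
  by Proposition~\ref{prop:R}(ii) and the conditional Markov
  inequality.
\end{proof}

\begin{thm}
  \label{thm:sharp}
  Let $n\geq1$, $m\geq0$ (with $m=0$ if $n=1$), and
  $1\leq r_0\leq r<\infty$. There is an equation \eqref{eq:1}
  satisfying \emph{(A1)--(A3)} and \emph{(F)}, with $H=\erre$, $A=0$,
  $B=0$, a Poisson measure $\mu$, and smooth coefficients independent
  of $(\omega,t)$, that has the following property. For all
  $0<p<\infty$ and $0<q_0\leq q\leq\infty$, the map \eqref{eq:U} is
  $n$ times Fr\'echet differentiable from $\bL^q$ to $\bS^p$ for every
  $u_0\in\bL^{q_0}$ if and only if \eqref{eq:C} holds.
\end{thm}
\begin{proof}
  Sufficiency is Theorem~\ref{thm:main}. We construct the equation,
  and then show that each of the three conditions is necessary.

  \emph{Step 1: the equation.} Let $\chi$ be a smooth function with
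  compact support in $]-1/2,1/2[$, equal to $x^n/n!$ near zero, and set
  \[
    \gamma(x):=\sum_{i\geq1}i^{m(1-n)}\chi\bigl(i^m(x-i)\bigr).
  \]
  The summands have disjoint supports, and
  $\abs{\gamma^{(j)}(x)}\lesssim i^{m(j+1-n)}$ for
  $\abs{x-i}\leq1/2$ and $j\leq n$. Thus $\gamma$ is smooth and
  Lipschitz continuous, and
  $\abs{\gamma^{(n)}(x)}\lesssim(1+\abs{x})^m$. For every integer
  $i\geq1$,
  \begin{equation}
    \label{eq:gamma}
    \gamma^{(j)}(i)=0\quad(0\leq j<n),\qquad\gamma^{(n)}(i)=i^m.
  \end{equation}
  Let $Z:=\{1,2,\ldots\}$ and
  \[
    a_z:=\lceil2^{z/r}\rceil,\qquad b_z:=\lceil2^{z/r_0}\rceil,\qquad
    c_z:=2^{-z}z^{-2}.
  \]
  We choose a filtered probability space with $\cF_0$ atomless,
  carrying a Poisson measure $\mu$, relative to the filtration, with
  the finite intensity $dt\otimes\sum_zc_z\delta_z$. Define
  \[
    G(z,x):=(a_z-1)x+b_z,\qquad f(x):=\gamma(x)+\sum_zc_zG(z,x).
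  \]
  Since $\sum_zc_z(a_z^r+b_z^{r_0})<\infty$, the hypotheses hold with
  $g=a_z$ and $g_0=b_z$. The affine part of $f$ cancels the
  compensator. The solution therefore follows $u'=\gamma(u)$ between
  the finitely many atoms of $\mu$, and jumps from $x$ to $a_zx+b_z$
  at an atom with mark $z$. At such an atom, the solutions to
  \eqref{eq:y} are multiplied by $a_z$.

  Let $X(t)$ be the product of the $a_z$ over the atoms up to time
  $t$, and let $\xi\in\bL^0$ take values in the positive integers. By
  \eqref{eq:gamma}, $u[\xi]$ stays in the positive integers and is
  constant between jumps, so that $u[\xi]=u[1]+(\xi-1)X$. Write
  $y_k[\xi]:=u^{(k)}[\xi](1,\ldots,1)$ and $y_0[\xi]:=u[\xi]$. If
  $n=1$, equation \eqref{eq:y} gives $y_1[\xi](t)=e^tX(t)$. If
  $n\geq2$, it gives
  \[
    y_1[\xi]=X,\qquad y_k[\xi]=0\quad(2\leq k<n),\qquad
    y_n[\xi](t)=X(t)\int_0^tu[\xi](s)^mX(s)^{n-1}\,ds.
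  \]
  In both cases, since $X$ is increasing,
  \begin{equation}
    \label{eq:low}
    y_n[\xi](T)\geq\int_0^Tu[\xi](s)^mX(s)^n\,ds\geq T\xi^m.
  \end{equation}
  From now on we assume that $U$ is $n$ times differentiable for every
  $u_0\in\bL^{q_0}$, and identify its derivatives by
  Lemma~\ref{lm:id}.

  \emph{Step 2: $m/r_0+n/r\leq1/p$.} Taking $u_0=1$, we get
  $y_n[1]\in\bS^p$. Consider the event that $\mu$ has exactly one
  atom, and that this atom lies in $[0,T/2]\times\{z\}$. Its
  probability is a constant multiple of $c_z$. On this event
  $u[1]\geq b_z$ and $X=a_z$ on $[T/2,T]$. By \eqref{eq:low},
  \[
    \sum_zz^{-2}\,2^{z(p(m/r_0+n/r)-1)}
    \leq\sum_zc_z\,(b_z^ma_z^n)^p\lesssim\E y_n[1](T)^p<\infty,
  \]
  which forces $p(m/r_0+n/r)\leq1$.

  \emph{Step 3: $q>np$.} Suppose that $q\leq np$, and take $u_0=1$
  again. The process
  \[
    R:=y_{n-1}[2]-y_{n-1}[1]-y_n[1]
  \]
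  is not zero, as it equals $(1-e^t)X(t)$ if $n=1$ and $-y_n[1]$ if
  $n\geq2$. For $E\in\cF_0$, locality and multilinearity give
  \[
    \bigl(D^{n-1}U(1_E)-D^{n-1}U(0)\bigr)(1_E,\ldots,1_E)
    -D^nU(0)(1_E,\ldots,1_E)=1_ER.
  \]
  Hence $\norm{1_ER}_{\bS^p}=o(\P(E)^{n/q})$ as $\P(E)\to0$. Split
  $\Omega$ into sets $E_1,\ldots,E_N\in\cF_0$ of probability $1/N$.
  Then, as $N\to\infty$,
  \[
    \norm{R}_{\bS^p}^p=\sum_{i=1}^N\norm{1_{E_i}R}_{\bS^p}^p
    =o\bigl(N^{1-np/q}\bigr)\longrightarrow0,
  \]
  a contradiction.

  \emph{Step 4: $m/q_0+n/q\leq1/p$.} By Step~3, $1/\sigma:=1/p-n/q$ is
  strictly positive. Suppose that $m\sigma>q_0$. As $\cF_0$ is
  atomless, there is $u_0\in\bL^{q_0}$ with values in the positive
  integers such that $\E u_0^{m\sigma}=\infty$. For $M\geq1$, set
  \[
    h:=(u_0\wedge M)^{m\sigma/q},\qquad
    \beta_M:=\E(u_0\wedge M)^{m\sigma}.
  \]
  One has $D^nU(0)(h,\ldots,h)=h^ny_n[u_0]$ and
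  $m+nm\sigma/q=m\sigma/p$. Therefore \eqref{eq:low} yields
  \[
    T\beta_M^{1/p}\leq\norm[\big]{D^nU(0)(h,\ldots,h)}_{\bS^p}
    \leq\norm{D^nU(0)}\,\beta_M^{n/q}.
  \]
  Since $1/p>n/q$, the numbers $\beta_M$ are bounded, which
  contradicts the choice of $u_0$.
\end{proof}

\begin{rmk}
  With $r_0=r$ and $q_0=q$, the theorem shows that \eqref{eq:new} is
  necessary in Corollary~\ref{cor:main}. In the equation constructed
  above, the derivatives of $f$ of orders $1,\ldots,n-1$ are bounded
  and $G$ is affine. The range of exponents would therefore be the
  same if the intermediate derivatives were assumed to be bounded.
\end{rmk}

Theorem~\ref{thm:sharp} is a statement about the whole class of
equations, and a particular equation may of course satisfy the
conclusion of Theorem~\ref{thm:main} in a larger range. For
$p,q\geq1$, however, the condition $q>np$ is necessary for every
equation whose solution map is not affine. This is the analogue of a
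well-known degeneracy property of superposition operators between
Lebesgue spaces (see~\cite{AZ}).

\begin{prop}
  Assume \emph{(A1)--(A3)} and \emph{(F)}, and let $\cF_0$ be
  atomless. Let $p\geq1$, $1\leq q\leq np$, and $u_0\in\bL^0$. If the
  map $U$ in \eqref{eq:U} is $n$ times Fr\'echet differentiable from
  $\bL^q$ to $\bS^p$, then it is linear.
\end{prop}
\begin{proof}
  By Taylor's formula in Banach spaces,
  \[
    \rho(h):=U(h)-\sum_{k=1}^n\frac1{k!}D^kU(0)(h,\ldots,h)
  \]
  satisfies $\norm{\rho(h)}_{\bS^p}=o(\norm{h}_{\bL^q}^n)$. Let
  $h\in\bL^\infty$. By Lemma~\ref{lm:id}, locality, and
  multilinearity, $\rho(1_Eh)=1_E\rho(h)$ for all $E\in\cF_0$.
  Splitting $\Omega$ as in Step~3 above, we get
  $\norm{\rho(h)}_{\bS^p}^p=o(N^{1-np/q})$, hence $\rho(h)=0$. Thus
  $\lambda\mapsto U(\lambda h)$ is a polynomial with values in
  $\bS^1$. By Proposition~\ref{prop:WP} it grows at most linearly, so
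  $U(h)=DU(0)h$. This identity extends to $\bL^q$ by density.
\end{proof}


\end{document}
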